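# Stability of finely structured random matrices beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptical law predicts the stability of a large disordered system from the mean $\mu$, variance $\sigma^2$ and reciprocal correlation $\gamma$ of its interactions. If these statistics vary weakly across the matrix, the leading correction is given by a 'modified' elliptical law. Here we treat fine structure of any strength. We derive an exact identity for the resolvent whose correction term has a definite sign. It implies that the elliptical law, with the variance replaced by its geometric mean, bounds the leading eigenvalue of every finely structured matrix from below. We also determine exactly how far fine structure can stabilize a system: at fixed $\sigma$ and $\gamma$, the infimum of the bulk edge is $2\sigma\sqrt{\max(\gamma,0)}$. For non-negative means and correlations, we give the leading eigenvalue as the value of a convex minimization problem. Antisymmetric structure in the variances is found to be stabilizing at every strength. In contrast, the perturbative rule that symmetric structure destabilizes for $\gamma\ge-1/3$ does not extend to strong structure for any $\gamma<1$.

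## I. Introduction

Since the work of May [1], random matrices have been used to decide when a system with many interacting components has a stable equilibrium. If the Jacobian is $\mathbf J-\mathbf I$, the question is whether any eigenvalue of $\mathbf J$ has real part above one. For statistically equivalent components, the elliptical law and its outlier provide the answer [2–4]. The bulk of the spectrum ends at $\sigma(1+\gamma)$, and for $\mu>\sigma$ there is an outlier at $\mu+\gamma\sigma^2/\mu$.

Species and neurons are seldom equivalent, and self-consistent equations have been derived for matrices whose statistics depend on position [5–7]. Erdős, Krüger and Renfrew [8] proved that these equations confine the spectrum. Limiting eigenvalue distributions have been established for variance profiles without correlations [9,10], for uniform correlations on a symmetric doubly stochastic profile [10], and for polynomials in Gaussian matrices [11]. These works characterize the spectrum of a given ensemble. They do not say in general whether structure helps or harms stability.

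Poley, Galla and Baron [12] addressed this question by expanding to second order about the elliptical ensemble, following Baron's treatment of networks [13]. Their modified elliptical law shows that weak antisymmetric structure is stabilizing, and that weak symmetric structure is destabilizing if $\gamma\ge-1/3$. It requires the statistics of every element to be close to their averages.

In this work we remove that requirement. We obtain an exact counterpart of their resolvent equation, bounds valid for all structures, the optimal bound at given $\mu,\sigma,\gamma$, and a variational formula. We also extend their expansion to strongly structured backgrounds. Together, these results show which of the perturbative conclusions survive.

Section II defines the ensemble and Section III states the results. Sections IV and V present the two models that show our bounds and thresholds to be sharp. The proofs are in the Supplemental Material (SM).

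## II. Finely structured random matrices

We divide $N$ components into $K$ groups, with fractions $n_a>0$. Distinct pairs $(J_{ij},J_{ji})$ are independent. For $i$ in group $a$ and $j\ne i$ in group $b$,

$$\mathbb E J_{ij}=\frac{u_{ab}}N,\qquad \operatorname{Var}J_{ij}=\frac{s_{ab}}N,\qquad \operatorname{Cov}(J_{ij},J_{ji})=\frac{t_{ab}}N. \tag{1}$$

Diagonal elements are independent, with mean $u_{aa}/N$ and variance $s_{aa}/N$.

The *profile* $(u,s,t)$ is any real triple with $s_{ab}\ge0$, $t_{ab}=t_{ba}$ and $t_{ab}^2\le s_{ab}s_{ba}$. It is *non-degenerate* if the last inequality is strict for all $a,b$. Statements such as $t\ge0$ are meant element by element.

Profiles act on vectors by $(sf)_a=\sum_b s_{ab}n_bf_b$. We write $\langle f\rangle=\sum_an_af_a$ and $\langle f,h\rangle=\langle fh\rangle$. Vectors are multiplied componentwise, and a vector placed in front of an operator acts as a diagonal matrix. The vector of ones is $\mathbf 1$, and $\rho$ is the spectral radius. The elliptical parameters are

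$$\mu=\langle u\mathbf 1\rangle,\qquad \sigma^2=\langle s\mathbf 1\rangle>0,\qquad \tau\equiv\gamma\sigma^2=\langle t\mathbf 1\rangle . \tag{2}$$

A point $z$ lies outside the bulk $\mathcal B$ if there is a vector $G(z)\in\mathbb C^K$ such that [8,12]

$$\frac1G=z-tG,\qquad \rho(|G|^2s)<1. \tag{3}$$

Such a point is an outlier if

$$\det[I-G(z)u]=0. \tag{4}$$

Let $\lambda_{\rm edge}$ be the largest real part in $\mathcal B$. Let $\lambda_1$ be the largest real part among the bulk and the outliers together.

Our results about Eqs. (3) and (4) hold for every $K$. This includes $K=N$, the element-specific setting of Ref. [12]. For a fixed non-degenerate profile and real Gaussian entries, we also prove that the largest real part of an eigenvalue of $\mathbf J$ converges to $\lambda_1$ in probability (Sec. S6).

## III. Fine structure of arbitrary strength

### A. Preliminaries and definitions

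Define the non-decreasing function

$$\Lambda(r)=\begin{cases} r+\tau/r, & r>\sqrt{|\tau|},\\[1mm] 2\sqrt{\max(\tau,0)}, & r\le\sqrt{|\tau|}.\end{cases} \tag{5}$$

Without fine structure, $\lambda_{\rm edge}=\Lambda(\sigma)$ and $\lambda_1=\Lambda(\max\{\mu,\sigma\})$.

For $A\ge0$ we use the capacity, familiar from matrix scaling [14],

$$\operatorname{cap}(A)=\inf_{f>0}\exp\left\langle\ln\frac{Af}{f}\right\rangle . \tag{6}$$

It lies between the geometric and arithmetic means of the elements,

$$\exp\Big(\sum_{ab}n_an_b\ln A_{ab}\Big)\le\operatorname{cap}(A)\le\langle A\mathbf 1\rangle. \tag{7}$$

We call $A$ *regular* if $A\mathbf 1$ and $A^\top\mathbf 1$ are constant. In that case the second inequality is an equality. We set $\sigma_*^2=\operatorname{cap}(s)$ and, when $u\ge0$, $\mu_*=\operatorname{cap}(u)$.

### B. Exact form of the resolvent equation

For real $x>\lambda_{\rm edge}$, the vector $G(x)$ is positive. Write $m=\langle G\rangle$ and $\delta=G-m$, and define the symmetric operator $Ff=G\,t(Gf)$. In Sec. S2 we show that every profile satisfies

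$$x=\frac1{m(x)}+\tau_{\rm eff}(x)\,m(x), \tag{8}$$

where

$$\tau_{\rm eff}(x)=\gamma\sigma^2+4\int_x^\infty\frac{\langle\delta,(I-F)^{-1}\delta\rangle}{m^3\,(2-x'm)}\,dx'\ \ge\ \gamma\sigma^2 . \tag{9}$$

The integrand is evaluated at $x'$. It is non-negative whatever the signs of the $t_{ab}$, so fine structure can only increase the effective correlation.

For weak structure, the correction in Eq. (9) becomes $2m^2\langle(t\mathbf 1-\tau)^2\rangle$. This is the term from which the modified elliptical law is built in Ref. [12]. For Hermitian matrices, a related convexity appears in the variational formula for annealed spherical integrals [15].

### C. The elliptical law as a lower bound

Equation (9) leads to the following bounds (Sec. S2):

$$\lambda_{\rm edge}\ge\Lambda(\sigma_*)\ \text{ for every profile},\qquad \lambda_1\ge\Lambda(\max\{\mu_*,\sigma_*\})\ \text{ if }u\ge0. \tag{10}$$

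Neither symmetry nor smallness is assumed. By Eq. (7), the capacities may be replaced by geometric means.

In particular, if $s$ is regular then $\lambda_{\rm edge}\ge\sigma(1+\gamma)$ for every $t$. Equality holds if and only if $t\mathbf 1$ is constant. For example, the spatial neural network of Ref. [12] has uniform $u$ and $s$, and correlations of both signs. Its fine structure is therefore never stabilizing, whatever the range or amplitude of the correlations.

We can also find the best possible bound in terms of the elliptical parameters alone. Fix $\sigma>0$, $-1<\gamma<1$ and a uniform mean $u_{ab}=\mu\ge0$. Then, over all numbers of groups, group sizes and choices of $s$ and $t$,

$$\boxed{\ \inf\lambda_1=\Lambda(\mu),\qquad \inf\lambda_{\rm edge}=2\sigma\sqrt{\max(\gamma,0)}\ } \tag{11}$$

The infima are unchanged if we allow only non-degenerate profiles with symmetric $s$. The lower bounds follow from Eq. (10), and the model of Sec. IV approaches them.

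Equations (9)–(11) are our central results. Equation (11) has a simple reading. The best possible structure gives the elliptical prediction with the variance $\sigma^2$ lowered to $|\tau|$, the smallest value compatible with the covariance.

### D. Variational formula

If $u\ge0$ and $t\ge0$, with $s$ arbitrary, the leading eigenvalue is exactly (Sec. S3)

$$\lambda_1=\inf\Big\{\max_a\Big[\frac1{f_a}+(tf)_a\Big]\ :\ f>0,\ \rho(f^2s)<1,\ \rho(fu)<1\Big\}. \tag{12}$$

Omitting the last constraint gives $\lambda_{\rm edge}$. The problem is convex in $\ln f$, and any feasible $f$ with objective below one certifies stability. For profiles of arbitrary sign, the same expression with $|u|$ and $|t|$ is an upper bound.

Equation (12) is a non-Hermitian relative of Lehner's formula [16]. That the rightmost bulk point is real for $t\ge0$ was shown in Ref. [8].

### E. Modified elliptical law about a structured background

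The expansion of Ref. [12] can be extended from the uniform background to any regular one. For $A=u,s,t$, let $A=A_0+\epsilon A_1$ with $\langle A_1\mathbf 1\rangle=0$. We take $(u_0,s_0,t_0)$ to be non-degenerate, with all three matrices regular. With $\alpha=\langle A_0\mathbf 1\rangle$, define

$$q_A(y)=\Big\langle y+\frac{A_1^\top\mathbf 1}{\alpha},\Big(I-\frac{A_0}\alpha\Big)^{-1}\Big(y+\frac{A_1\mathbf 1}\alpha\Big)\Big\rangle-\langle y^2\rangle,\qquad \xi=(\omega^2-t_0)^{-1}t_1\mathbf 1 . \tag{13}$$

The inverses act on vectors of zero mean. The outer boundary of the bulk and the outlier are both given by (Sec. S5)

$$z=\omega+\frac\tau\omega+\epsilon^2\Big[\Big(\omega-\frac\tau\omega\Big)Q+\Big\langle\xi,\Big(2\omega-\frac{t_0}\omega\Big)\xi\Big\rangle\Big]+O(\epsilon^3), \tag{14}$$

with

$$\begin{aligned}&\text{bulk boundary:}&&|\omega|=\sigma,&&Q=\tfrac12\big[\langle|\xi|^2\rangle+q_s(2\operatorname{Re}\xi)\big],\\ &\text{outlier:}&&\omega=\mu,&&Q=q_u(\xi).\end{aligned} \tag{15}$$

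The second line requires that $|\mu|>\sigma$ and that $\mu$ be a simple eigenvalue of $u_0$. A uniform background annihilates vectors of zero mean. Equation (14) then reduces to the modified elliptical law and outlier of Ref. [12].

### F. Stability

We first consider antisymmetric structure. Let $s_\theta=\frac12(s+s^\top)+\frac\theta2(s-s^\top)$, with arbitrary fixed $u$ and $t$. Levinger's theorem [17] implies that the bulks are nested (Sec. S3),

$$\mathcal B(\theta')\subseteq\mathcal B(\theta),\qquad \lambda_1(\theta')\le\lambda_1(\theta)\qquad(0\le\theta\le\theta'\le1). \tag{16}$$

Antisymmetric structure in the variances is thus stabilizing at every strength.

The same monotonicity of $\lambda_1$ holds for antisymmetric structure in $u$ when $u,t\ge0$. Some sign condition is needed. Take two equal groups with uniform $s$ and $t$, and let $u$ act as $\begin{pmatrix}\mu&b\\-b&\mu\end{pmatrix}$ with $\mu>\sigma$. The outliers lie at $\omega+\tau/\omega$ with $\omega=\mu\pm ib$. Their real part, $\mu[1+\tau/(\mu^2+b^2)]$, increases with $b^2$ if $\gamma<0$.

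We now turn to symmetric structure. If $s=s^\top$ and $t\ge0$, then arithmetic means may be used in Eq. (10) (Sec. S3):

$$\lambda_{\rm edge}\ge\sigma(1+\gamma),\qquad \lambda_1\ge\Lambda(\max\{\mu,\sigma\})\ \text{ if also }u=u^\top. \tag{17}$$

This is analogous to Hoory's average-degree bound for the spectral radius of covering trees [18].

If correlations of both signs are present, symmetric structure can instead be stabilizing. For symmetric $s$, Eq. (14) at $\omega=\sigma$ gives

$$\frac{\lambda_{\rm edge}}\sigma=1+\gamma+\epsilon^2\Big[\Big\langle\xi,\Big(\frac{1+3\gamma}2-\frac{t_0}{\sigma^2}\Big)\xi\Big\rangle+\frac{1-\gamma}2\Big\langle y,\Big(I-\frac{s_0}{\sigma^2}\Big)^{-1}y\Big\rangle\Big]+O(\epsilon^3), \tag{18}$$

where $y=2\xi+s_1\mathbf 1/\sigma^2$. The second term in the bracket is non-negative.

For a uniform background, $t_0\xi=0$, and we recover the threshold $\gamma=-1/3$ of Ref. [12]. For a general regular background, the eigenvalues of $t_0/\sigma^2$ are smaller than one but can approach it. The threshold therefore moves to $\gamma=+1/3$, which Sec. V shows to be sharp.

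The table summarizes the position for $-1<\gamma<1$.

| Profiles with symmetric $s$ | Does $\lambda_{\rm edge}\ge\sigma(1+\gamma)$ hold for all of them? |
|---|---|
| Near uniform, to second order [12] | If and only if $\gamma\ge-1/3$ |
| Near regular, to second order | If and only if $\gamma\ge1/3$ |
| $t=\gamma s$, any strength | If and only if $\gamma\ge0$ |
| $t\ge0$ or $s$ regular, any strength | Yes |
| Unrestricted | No, for any $\gamma$ |

## IV. A network with a hierarchy of hubs

### A. Model definition

Fix $\sigma>0$, $-1<\gamma<1$ and $0<c<1$. Define $p$ and $W$ by

$$p+c|p|=(\gamma+c)\sigma^2,\qquad W=\sigma^2-|p|>0. \tag{19}$$

The model has a core, labelled $0$, and $M$ small groups of hubs, labelled $k=1,\dots,M$. Hubs interact only with the core. For large $M$ we set

$$\begin{gathered}n_k=\frac{cW}{2Mk^2},\qquad n_0=1-\sum_{k=1}^Mn_k,\qquad t_{00}=\frac p{n_0^2},\qquad s_{00}=\frac{|p|}{n_0^2},\\ s_{0k}=s_{k0}=\frac{k^2}{cn_0},\qquad t_{0k}=-c\,s_{0k}.\end{gathered} \tag{20}$$

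All other $s_{ab}$ and $t_{ab}$ vanish, and the mean is uniform. The average variance is $|p|+W=\sigma^2$. The average covariance is $p-cW=\gamma\sigma^2$.

### B. Eigenvalue spectrum

Hubs of group $k$ oscillate with the core at a frequency close to $k$. Their eigenvalues spread along the imaginary axis, so the variance $W$ that they carry has almost no effect on the rightmost eigenvalue.

In Sec. S4 we prove that $\limsup_{M\to\infty}\lambda_1\le\beta+p/\beta$ for every $\beta>\max\{\mu,\sqrt{|p|}\}$. Since $p\to\tau$ as $c\to0$, this completes Eq. (11).

For $\gamma<0$ we may instead choose $c=-\gamma$. Then $p=0$ and $t=\gamma s$. These are the variances and covariances of a dense undirected network with elliptical weights [12,13]. Together with Eq. (17), this gives

$$\inf_{s=s^\top,\ t=\gamma s}\frac{\lambda_{\rm edge}}\sigma=\begin{cases}1+\gamma,&0\le\gamma<1,\\0,&-1<\gamma<0.\end{cases} \tag{21}$$

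Weak degree heterogeneity is stabilizing only for $\gamma<1-\sqrt2$ [12,13]. Suitably arranged strong heterogeneity is stabilizing for every negative $\gamma$, and by an arbitrarily large factor. Stabilization by degree heterogeneity has previously been reported for predator–prey networks [19,20].

## V. Two communities

### A. Model definition

Take $\sigma=1$ and two equal groups. Interactions have correlation $c$ within a group and $-c$ between groups, where $|\gamma|<c<1$. With $b=(1+\gamma/c)/2$, the background operators are

$$s_0=\begin{pmatrix}b&1-b\\1-b&b\end{pmatrix},\qquad t_0=c\begin{pmatrix}b&b-1\\b-1&b\end{pmatrix}. \tag{22}$$

We perturb them by $s_1=-2\operatorname{diag}(1,-1)$ and $t_1=(1-c)\operatorname{diag}(1,-1)$.

### B. Eigenvalue spectrum

Here $\xi=(1,-1)$, $t_0\xi=c\xi$ and $y=0$. Equation (18) becomes

$$\lambda_{\rm edge}=1+\gamma+\epsilon^2\Big(\frac{1+3\gamma}2-c\Big)+O(\epsilon^3). \tag{23}$$

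For any $-1<\gamma<1/3$, the correction is negative once $c$ is close enough to one. Two groups therefore suffice to make symmetric structure stabilizing, even at $\gamma=0$.

## VI. Conclusions

The elliptical law remains informative far outside the perturbative regime. It bounds the leading eigenvalue once averages are replaced by capacities, and the same function $\Lambda$ gives the exact limit to what fine structure can achieve. Antisymmetric structure in the variances always helps stability. Symmetric structure cannot help when correlations are non-negative, but negative correlations allow it to help at any average correlation $-1<\gamma<1$.

Some questions remain. For correlations of mixed sign, we have bounds but no exact analogue of Eq. (12). The optimal profiles of Sec. IV contain increasingly large hubs, and it would be useful to know the optimum when the row sums of $s$ are bounded. Finally, our identification of $\lambda_1$ with the limiting rightmost eigenvalue is proved only for Gaussian entries and a fixed non-degenerate profile.

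---

# Supplemental Material

## Overview

Section S1 collects basic properties of Eq. (3). Section S2 proves Eqs. (7)–(10), and Sec. S3 proves Eqs. (12), (16) and (17). Section S4 treats the hub model, and Sec. S5 derives Eq. (14). Section S6 relates $\lambda_1$ to the eigenvalues of $\mathbf J$.

## S1. Properties of the self-consistent equations

We call $G$ a *solution* at $z$ if $1/G=z-tG$, and *admissible* if also $\rho(|G|^2s)<1$. Properties (a) and (b) below are essentially Proposition 2.4 of Ref. [8].

Kingman's theorem [21] states that $\ln\rho(A)$ is a convex function of the logarithms of the elements of a non-negative matrix $A$. We have $|t_{ab}|\le\sqrt{s_{ab}s_{ba}}$, and $\rho(Ds^\top)=\rho(Ds)$ for diagonal $D$. Hence, for any vectors $G$ and $\tilde G$,

$$\rho\big(|G||\tilde G||t|\big)^2\le\rho(|G|^2s)\,\rho(|\tilde G|^2s). \tag{S1}$$

**(a) Uniqueness.** Let $G$ be admissible, and let $\tilde G$ be a solution at the same $z$ with $\rho(|\tilde G|^2s)\le1$. Subtracting the equations gives $G-\tilde G=G\tilde G\,t(G-\tilde G)$. By Eq. (S1), $G=\tilde G$.

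**(b) Analyticity.** By Eq. (S1), $I-G^2t$ is invertible at an admissible solution. The implicit function theorem shows that admissibility is an open condition, and that $G$ is analytic in $z$ and in the profile.

For large $|z|$, iteration gives $G=z^{-1}+z^{-3}t\mathbf 1+O(z^{-5})$, so $\mathcal B$ is compact. A solution at $z=0$ obeys $\mathbf 1\le|G|\,|t|\,|G|$, which forces $\rho(|G|^2|t|)\ge1$. Thus $0\in\mathcal B$ and $\lambda_{\rm edge}\ge0$.

**(c) The real axis.** For $x>\lambda_{\rm edge}$, uniqueness makes $G(x)$ real. Its components never vanish and are positive for large $x$, so $G(x)>0$. The operator $F$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, and $\|F\|<1$ by Eq. (S1).

**(d) Beyond the outliers.** For $x>\lambda_1$, the matrix $Gu$ never has the eigenvalue one, and it tends to zero as $x\to\infty$. If $u\ge0$, its spectral radius is an eigenvalue, so $\rho(Gu)<1$ by continuity. If $u=u^\top$, the largest eigenvalue of $G^{1/2}uG^{1/2}$ is below one for the same reason.

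**(e) Semicontinuity.** Suppose a closed right half-plane contains no bulk point and no outlier. By (b) and compactness, the same holds for all nearby profiles. Hence $\lambda_1$ is upper semicontinuous in the profile.

## S2. The exact resolvent equation and the lower bound

### A. Derivation of Eq. (9)

Let $x>\lambda_{\rm edge}$, and let $P=(I-F)^{-1}$, which is positive definite by (c). Multiplying Eq. (3) by $G$, and separately differentiating it, we find

$$(I-F)\mathbf 1=2-xG,\qquad G'=-G\,(PG). \tag{S2}$$

Averaging these gives

$$2-xm=\langle\mathbf 1,(I-F)\mathbf 1\rangle>0,\qquad m'=-\langle G,PG\rangle .$$

The first relation in Eq. (S2) also gives $2\delta=(2-xm)G-m(I-F)\mathbf 1$. Therefore

$$\begin{aligned}4\langle\delta,P\delta\rangle&=-(2-xm)^2m'-2m^2(2-xm)+m^2(2-xm)\\&=-(2-xm)\big[m^2+(2-xm)m'\big].\end{aligned} \tag{S3}$$

Now define $\tau_{\rm eff}=(xm-1)/m^2$, so that Eq. (8) holds. By Eq. (3), $\tau_{\rm eff}=\langle G,tG\rangle/m^2$, which tends to $\tau$ as $x\to\infty$. Its derivative is

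$$\tau_{\rm eff}'=\frac{m^2+(2-xm)m'}{m^3}=-\frac{4\langle\delta,P\delta\rangle}{m^3(2-xm)}\le0. \tag{S4}$$

Integrating from $x$ to infinity proves Eq. (9).

### B. Comparison with the elliptical resolvent

We will repeatedly use the following consequence of Eq. (5). For $x,y>0$,

$$x\ge y+\tau/y\ \text{ and }\ y\ge r\quad\Longrightarrow\quad x\ge\Lambda(r). \tag{S5}$$

Equations (8) and (9) give $x\ge1/m+\tau m$, so $\lambda_{\rm edge}\ge\Lambda(0)$. The elliptical resolvent

$$g(x)=\frac2{x+\sqrt{x^2-4\tau}}$$

is therefore positive and smooth for $x>\lambda_{\rm edge}$. It is the smallest positive root of $1/g+\tau g=x$, and the left-hand side exceeds $x$ at all smaller positive arguments. Hence $m\ge g$.

We need the same comparison for the geometric mean of $G$. The derivative of Eq. (3) is $G'/G^2-tG'=-\mathbf 1$. Pairing this with $G$ and using $\langle G,tG\rangle=xm-1$ gives

$$\frac d{dx}\Big[\langle\ln G\rangle-\frac{xm}2\Big]=-m .$$

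The scalar $g$ obeys the same identity. Subtracting and integrating from infinity, we obtain

$$\langle\ln G\rangle-\ln g=\frac x2(m-g)+\int_x^\infty(m-g)\,dx'\ \ge0. \tag{S6}$$

### C. Capacity and Eq. (10)

Jensen's inequality gives $\ln(Af)_a\ge\sum_bn_b\ln A_{ab}+\langle\ln f\rangle$. This proves the first bound in Eq. (7). The second follows by taking $f=\mathbf 1$ and applying Jensen's inequality again.

If $A$ is regular with row sum $\alpha>0$, we use the weights $A_{ab}n_b/\alpha$ instead. The constant column sums then give $\langle\ln Af\rangle\ge\ln\alpha+\langle\ln f\rangle$, so $\operatorname{cap}(A)=\alpha$.

Now let $D>0$ be a vector with $\rho(DA)<1$. The positive vector $f=(I-DA)^{-1}\mathbf 1$ satisfies $DAf<f$. Taking logarithms and averaging,

$$\operatorname{cap}(A)\,e^{\langle\ln D\rangle}<1. \tag{S7}$$

For regular $A$, this is a case of the Friedland–Karlin inequality [22].

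Choose $A=s$ and $D=G^2$. With Eq. (S6), this gives $1/g(x)>\sigma_*$ for all $x>\lambda_{\rm edge}$. If $u\ge0$ and $x>\lambda_1$, property (d) allows $A=u$ and $D=G$, so that $1/g(x)>\mu_*$ as well. Equation (S5) with $y=1/g$ proves Eq. (10).

It remains to settle the equality case for regular $s$.

- If $t\mathbf 1$ is constant, the elliptical resolvent is admissible outside the ellipse. Hence $\lambda_{\rm edge}=\sigma(1+\gamma)$.
- Otherwise $\delta\neq0$ for large $x$, by (b), so $m>g$ there. The right-hand side of Eq. (S6) then stays above some $\kappa>0$ as $x\downarrow\lambda_{\rm edge}$. Hence $\lambda_{\rm edge}\ge\Lambda(\sigma e^\kappa)>\Lambda(\sigma)$, where we used $\sigma^2\ge|\tau|$.

## S3. Variational formula and effect of fine structure on stability

### A. Derivation of Eq. (12)

Let $u,t\ge0$. For $x>\lambda_1$, properties (c) and (d) show that $f=G(x)$ is feasible, with objective $x$. The infimum is therefore at most $\lambda_1$.

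Conversely, let $f$ be feasible with objective $x$, and let $|z|\ge x$. If $|G|\le f$ componentwise, then $|z-tG|\ge x-tf\ge1/f$. The map $G\mapsto1/(z-tG)$ thus sends the compact convex set $\{|G|\le f\}$ into itself.

Brouwer's theorem gives a solution in this set. It obeys $\rho(|G|^2s)<1$ and $\rho(Gu)\le\rho(fu)<1$, so $z$ is neither in the bulk nor an outlier. Hence $\lambda_1\le x$.

This second part works for arbitrary signs, with $|u|$ and $|t|$ in place of $u$ and $t$. Convexity of the constraints in $\ln f$ follows from Kingman's theorem. The objective is a maximum of sums of exponentials of $\ln f$, so it is convex too.

### B. Antisymmetric structure

Levinger's theorem [17] states that, for a non-negative matrix $A$, the spectral radius of $\frac{1+\theta}2A+\frac{1-\theta}2A^\top$ is non-increasing on $0\le\theta\le1$.

The operator $|G|^2s_\theta$ is similar to a matrix of this form, with $A_{ab}=\sqrt{n_an_b}\,|G_a|s_{ab}|G_b|$. The equation $1/G=z-tG$ does not involve $s$. A solution admissible at $\theta$ is therefore admissible at every $\theta'\ge\theta$, and the bulks are nested.

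By uniqueness, an outlier at $\theta'$ either lies in $\mathcal B(\theta)$ or is an outlier at $\theta$. This proves Eq. (16).

For $u,t\ge0$, apply the same theorem to $fu$. Increasing the antisymmetric part of $u$ enlarges the feasible set in Eq. (12), and so cannot raise $\lambda_1$.

### C. Symmetric structure

Let $s=s^\top$, $t\ge0$ and $x>\lambda_{\rm edge}$. Set $h=1/G$ and $y=\langle h^2\rangle^{1/2}$. Multiplying $x=h+tG$ by $h$, averaging and symmetrizing gives

$$xy\ge x\langle h\rangle=y^2+\frac12\sum_{ab}n_an_bt_{ab}\Big(\frac{h_a}{h_b}+\frac{h_b}{h_a}\Big)\ge y^2+\tau. \tag{S8}$$

The symmetric operator $GsG$ has norm below one, so $\sigma^2=\langle h,(GsG)h\rangle<y^2$.

If also $u=u^\top$ and $x>\lambda_1$, we test property (d) on the vector $h^{1/2}$ and obtain $\mu<\langle h\rangle\le y$. Equation (S5) now gives Eq. (17).

## S4. The hub model

Put $p_0=p/n_0$ and $w=W/(2Mn_0)$. As $M\to\infty$, we have $n_0\to1$, $p_0\to p$ and $w\to0$. With $h=1/G_0$, the resolvent equations are

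$$G_k=\frac1{z+k^2/h},\qquad h=\Psi(h)\equiv z-\frac{p_0}h+cw\sum_{k=1}^M\frac1{z+k^2/h}. \tag{S9}$$

Fix $\beta>\max\{\mu,\sqrt{|p|}\}$ and $x>\beta+p/\beta$, and let $\alpha=\min\{x,\beta\}$. For large $M$ we have $\beta^2>|p_0|$ and $x\ge\beta+p_0/\beta>0$. We show that the whole half-plane $\operatorname{Re}z\ge x$ is free of bulk points and outliers.

### A. Solving for the resolvent

If $\operatorname{Re}h\ge\alpha$, then $\operatorname{Re}G_k>0$ and $|G_k|\le1/x$.

- For $p\ge0$ we have $\alpha=\beta$, and $\operatorname{Re}\Psi\ge x-p_0/\beta\ge\alpha$.
- For $p<0$ we have $\operatorname{Re}\Psi\ge x\ge\alpha$.

In both cases $\Psi$ maps the half-plane $\operatorname{Re}h\ge\alpha$ into a bounded part of itself. It has a fixed point there by Brouwer's theorem.

This fixed point satisfies $|h|\ge\beta$. That is immediate for $p\ge0$. For $p<0$, the real part of Eq. (S9) gives $(1-|p_0|/|h|^2)\operatorname{Re}h\ge x$. It follows that $|h|-|p_0|/|h|\ge\beta-|p_0|/\beta$, and hence $|h|\ge\beta$.

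### B. Bulk spectrum

Because hubs interact only with the core, the non-zero eigenvalues $\lambda$ of $|G|^2s$ satisfy

$$\lambda^2=\frac{|p_0|}{|h|^2}\lambda+\frac wc\sum_{k=1}^M\frac{k^2}{|zh+k^2|^2}. \tag{S10}$$

The solution is admissible if the two coefficients on the right sum to less than one.

Let $y=\sqrt{zh}$ be the principal root. For any two angles, $\cos^2\frac{\phi_1+\phi_2}2\ge\cos\phi_1\cos\phi_2$. Applying this to the arguments of $z$ and $h$ gives $\operatorname{Re}y\ge\sqrt{\operatorname{Re}z\operatorname{Re}h}\ge\alpha$.

Now factorize $|zh+k^2|=|y+ik||y-ik|$. The larger factor is at least $k$, and the square of the smaller is at least $\alpha^2+(|\operatorname{Im}y|-k)^2$. Thus

$$\sum_{k=1}^M\frac{k^2}{|zh+k^2|^2}\le\sum_{k\in\mathbb Z}\frac1{\alpha^2+(|\operatorname{Im}y|-k)^2}\le\frac1{\alpha^2}+\frac\pi\alpha . \tag{S11}$$

The last step bounds the sum of a unimodal function by its maximum plus its integral. The result is independent of $z$ and $M$. Admissibility therefore holds throughout the half-plane as soon as

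$$\frac{|p_0|}{\beta^2}+\frac wc\Big(\frac1{\alpha^2}+\frac\pi\alpha\Big)<1,$$

which is true for large $M$.

### C. Outliers and conclusion

For a uniform mean, Eq. (4) reads $\mu m(z)=1$. We have $|m|\le n_0/\beta+(1-n_0)/x$, which tends to $1/\beta$. Since $\mu<\beta$, there is no outlier in the half-plane for large $M$.

We have shown that $\limsup_M\lambda_1\le\beta+p/\beta$. For any $\beta>\max\{\mu,\sqrt{|\tau|}\}$ we may let $c\to0$. Lowering $\beta$ afterwards gives $\inf\lambda_1\le\Lambda(\mu)$. The statement about $\lambda_{\rm edge}$ in Eq. (11) is the case $\mu=0$. For Eq. (21), we take $c=-\gamma$ and $\mu=0$, and let $\beta\to0$.

Finally, replace $(s,t)$ by $(1-\varepsilon)(s,t)+\varepsilon(\sigma^2,\tau)$. This profile is symmetric and non-degenerate, and has the same $\sigma$ and $\gamma$. The relation $t=\gamma s$ is preserved if it held before. By property (e), the upper bounds persist as $\varepsilon\to0$.

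## S5. Expansion about a regular profile

### A. The resolvent

Write $G=m(1+\psi)$ with $\langle\psi\rangle=0$, and treat the complex number $m$ as the independent variable. The resolvent equation says that the vector $1/(1+\psi)+m^2t(1+\psi)$ is constant, with value $zm$.

At $\epsilon=0$ this is solved by $\psi=0$. The linearization on vectors of zero mean is $-(I-m^2t_0)$. Non-degeneracy and Kingman's theorem give $\rho(|t_0|)<\sigma^2$, so this operator is invertible in a neighbourhood of the disc $|m|\le1/\sigma$.

Thus $\psi$ is analytic in $(m,\epsilon)$ there, and $\psi=\epsilon\xi+O(\epsilon^2)$. Here $\xi$ is given by Eq. (13) with $\omega=1/m$. Averaging the equation gives

$$z=\frac1m+\tau m+\frac{\epsilon^2}m\big\langle\xi,(2-m^2t_0)\xi\big\rangle+O(\epsilon^3). \tag{S12}$$

### B. Bulk boundary and outlier

Let $D=1+\epsilon y+\epsilon^2y_2+O(\epsilon^3)$ with $\langle y\rangle=0$. Suppose that $\alpha$ is a simple eigenvalue of the regular matrix $A_0$. Its left and right eigenvectors are both $\mathbf 1$.

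Put $r=A_1\mathbf 1/\alpha$, $\ell=A_1^\top\mathbf 1/\alpha$ and $\Pi=(I-A_0/\alpha)^{-1}$. The eigenvalue of $DA$ near $\alpha$ has no first-order shift. Its second-order shift, divided by $\alpha\epsilon^2$, is

$$\langle y_2\rangle+\langle yr\rangle+\big\langle A_0^\top y/\alpha+\ell,\Pi(y+r)\big\rangle=\langle y_2\rangle+q_A(y), \tag{S13}$$

where we used $(A_0/\alpha)\Pi=\Pi-I$.

For the bulk, take $A=s$ and $D=|1+\psi|^2$. Then $y=2\operatorname{Re}\xi$ and $\langle y_2\rangle=\langle|\xi|^2\rangle$. The condition $\rho(|G|^2s)=1$ becomes $1/|m|=\sigma(1+\epsilon^2Q)+O(\epsilon^3)$.

For the outlier, take $A=u$ and $D=1+\psi$. Equation (4) gives $1/m=\mu[1+\epsilon^2q_u(\xi)]+O(\epsilon^3)$. Substituting these two results into Eq. (S12) proves Eq. (14).

We check that the resulting curve is the outer boundary. For small $\epsilon$, the map $m\mapsto z$ is a small analytic perturbation of $1/m+\tau m$, which is univalent near $|m|\le1/\sigma$. The region where $\rho(|G|^2s)<1$ is a smooth perturbation of that disc.

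Its image is the exterior of a curve that is $C^2$-close to the ellipse. This exterior lies outside $\mathcal B$, while the curve itself lies in $\mathcal B$ by property (a). The curve is strictly convex and symmetric about the real axis. Its rightmost point is therefore real, which justifies setting $\omega=\sigma$ in Eq. (18).

## S6. Convergence of the rightmost eigenvalue

Fix a non-degenerate profile and real Gaussian entries, and let $\mathbf X=\mathbf J-\mathbb E\mathbf J$. We must show that there are no eigenvalues beyond $\lambda_1$, and that eigenvalues reach $\lambda_1$.

The principle that eigenvalues fill the self-consistent bulk is not new. It was proved for $t=0$ in Ref. [9], and for polynomials in Gaussian unitary matrices in Ref. [11]. Like the latter work, we use harmonicity of the logarithmic potential.

### A. Results used

**(i) Resolvent outside the bulk** (Ref. [8], Theorem 2.5, for piecewise regular profiles). Let $\mathcal K$ be compact and disjoint from $\mathcal B$. Then $\mathbf X$ has no eigenvalue in $\mathcal K$. For each $z\in\mathcal K$, the matrix element of $(z-\mathbf X)^{-1}-\operatorname{diag}G(z)$ between given deterministic unit vectors is $o(1)$. Both statements hold except with probability smaller than any inverse power of $N$.

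The diagonal entries and the rounding of group sizes change the $N$-dimensional solution in Ref. [8] by $o(1)$, by the implicit function argument of (b). A polynomially fine net in $z$ makes the estimate simultaneous on $\mathcal K$.

**(ii) Hermitized resolvent** [23,24]. Replace $s$ by $\theta s$, keeping the profile non-degenerate. For $\eta>0$, the matrix Dyson equation of the Hermitization reads

$$v=\frac Bd,\qquad w=\frac Ad,\qquad G=\frac{\bar\zeta}d, \tag{S14}$$

where

$$A=\eta+\theta sw,\qquad B=\eta+\theta s^\top v,\qquad \zeta=z-tG,\qquad d=AB+|\zeta|^2 .$$

It has a unique solution with $v,w>0$, which depends smoothly on the parameters. The normalized trace of $\eta[(z-\mathbf J)(z-\mathbf J)^\dagger+\eta^2]^{-1}$ converges to $\langle v\rangle$. The mean of $\mathbf J$ has bounded rank and does not affect this limit.

**(iii) Removal of $\eta$** (Ref. [25], Sec. 4). Consider a bounded deterministic matrix plus a matrix of independent Gaussians of variance $\mathrm{const}/N$. With probability tending to one, its least singular value exceeds $N^{-C}$, and its $k$th smallest exceeds $ck/N$ for $k\ge N^{0.99}$.

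By non-degeneracy, $\mathbf J$ contains such an independent Gaussian summand, so these bounds hold after conditioning on the rest. Girko's Hermitization lemma then applies. The eigenvalue distribution converges in probability to a measure $\nu_\theta$. Its logarithmic potential is $L^\theta=\lim_{\eta\to0}L_\eta^\theta$ almost everywhere, where

$$L^\theta_\eta(z)=\lim_{N\to\infty}\frac1{2N}\ln\det\big[(z-\mathbf J)(z-\mathbf J)^\dagger+\eta^2\big].$$

### B. Outliers

The ratio $\det(z-\mathbf J)/\det(z-\mathbf X)$ is a $K\times K$ determinant built from block averages of $(z-\mathbf X)^{-1}$. By (i), it converges locally uniformly to $\det[I-G(z)u]$ on $H=\{\operatorname{Re}z>\lambda_{\rm edge}\}$.

This limit tends to one at infinity, and $\|\mathbf J\|$ is bounded with high probability. By Hurwitz's theorem, the eigenvalues in $H$ that stay away from its boundary converge to the outliers there, and each such outlier is attained.

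### C. The bulk edge is attained

Averaging $vA=wB$ shows that $\langle v\rangle=\langle w\rangle$. We also have

$$2L_\eta^\theta=\langle\ln d\rangle-\theta\langle v,sw\rangle+\operatorname{Re}\langle G,tG\rangle. \tag{S15}$$

Indeed, the right-hand side is stationary in $v,w,G$ at the solution of Eq. (S14). Its $\eta$-derivative is therefore $2\langle v\rangle$, in agreement with (ii). Both sides equal $2\ln\eta+o(1)$ for large $\eta$. Stationarity also gives

$$\partial_\theta L^\theta_\eta=\tfrac12\langle v,sw\rangle\ge0. \tag{S16}$$

Let $z_0$ be a rightmost point of $\mathcal B$, and suppose that $z_0\notin\operatorname{supp}\nu_1$. We derive a contradiction in three steps.

*Step 1: two potentials agree near $z_0$.* Choose $\theta_0<1$ such that $(\theta_0s,t)$ is non-degenerate. Admissible solutions are bounded, since $|G_a|^2s_{aa}n_a<1$. Letting $z\to z_0$ within $H$ therefore produces a solution at $z_0$ with $\rho(|G|^2s)\le1$.

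This solution is admissible for $\theta_0s$. It continues analytically to a disc $\mathcal D$ around $z_0$, which we choose small enough to carry no mass of $\nu_1$ or $\nu_{\theta_0}$.

Both $L^1$ and $L^{\theta_0}$ are harmonic on $H\cup\mathcal D$. They agree for large $|z|$, because by (i) both measures have Cauchy transform $m(z)$ there. Hence they agree on $\mathcal D$.

*Step 2: $\rho(|G|^2s)\le1$ on $\mathcal D$.* Integrate Eq. (S16) over $\theta\in(\theta_0,1)$ and apply Fatou's lemma. For almost every $z\in\mathcal D$ and almost every $\theta$, there is a sequence $\eta\to0$ along which $\langle v,sw\rangle\to0$. Since $s>0$ and $\langle v\rangle=\langle w\rangle$, both $v$ and $w$ tend to zero.

Equation (S14) gives $w>\theta d^{-1}sw$, so $\theta\rho(d^{-1}s)<1$ and $1/d$ stays bounded. It also gives

$$1/d=vw+|G|^2,\qquad G\zeta=1-vA .$$

A subsequential limit of $G$ is thus a solution at $z$ with $\rho(|G|^2s)\le1/\theta$. By property (a) for the profile $(\theta_0s,t)$, it equals the analytic solution of Step 1. Letting $\theta\to1$ and using continuity in $z$ proves the claim.

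*Step 3: the maximum principle.* By Kingman's theorem, $\ln\rho(|G|^2s)$ is a convex function of the harmonic functions $\ln|G_a|$, so it is subharmonic. It is at most zero on $\mathcal D$ and negative on $\mathcal D\cap H$. The strong maximum principle makes it negative at $z_0$. This contradicts $z_0\in\mathcal B$.

Eigenvalues of $\mathbf J$ therefore accumulate at $z_0$. Together with Sec. S6 B, this shows that the largest real part of an eigenvalue converges to $\lambda_1$ in probability.

## References

[1] R. M. May, Nature **238**, 413 (1972).

[2] V. L. Girko, Theory Probab. Appl. **30**, 677 (1986).

[3] H.-J. Sommers, A. Crisanti, H. Sompolinsky and Y. Stein, Phys. Rev. Lett. **60**, 1895 (1988).

[4] S. O'Rourke and D. Renfrew, Electron. J. Probab. **19**, no. 43 (2014).

[5] A. Kuczala and T. O. Sharpee, Phys. Rev. E **94**, 050101(R) (2016).

[6] J. Grilli, T. Rogers and S. Allesina, Nat. Commun. **7**, 12031 (2016).

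[7] N. Patil, F. Aguirre-López and J.-P. Bouchaud, *The spectral boundary of block structured random matrices*, arXiv:2312.11149.

[8] L. Erdős, T. Krüger and D. Renfrew, *Randomly coupled differential equations with elliptic correlations*, arXiv:1908.05178.

[9] J. Alt and T. Krüger, *Spectrum occupies pseudospectrum for random matrices with diagonal deformation and variance profile*, arXiv:2404.17573.

[10] Y. Han and Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.

[11] B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan and P. Zhong, *Brown measures and spectral convergence for arbitrary GUE polynomials*, arXiv:2611.12785.

[12] L. Poley, T. Galla and J. W. Baron, *Eigenvalue spectra of finely structured random matrices*, arXiv:2311.02006.

[13] J. W. Baron, Phys. Rev. E **106**, 064302 (2022).

[14] L. Gurvits, Electron. J. Combin. **15**, R66 (2008).

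[15] J. Husson, *Large deviations for the largest eigenvalue of matrices with variance profiles*, Electron. J. Probab. **27** (2022).

[16] F. Lehner, Amer. J. Math. **121**, 453 (1999).

[17] B. W. Levinger, Notices Amer. Math. Soc. **17**, 260 (1970); R. B. Bapat, Linear Algebra Appl. **85**, 241 (1987).

[18] S. Hoory, J. Combin. Theory Ser. B **93**, 33 (2005).

[19] G. Yan, N. D. Martinez and Y.-Y. Liu, *Stability of degree heterogeneous ecological networks*, arXiv:1409.4137.

[20] A. M. Mambuca, C. Cammarota and I. Neri, *Dynamical systems on large networks with predator-prey interactions are stable and exhibit oscillations*, arXiv:2009.11211.

[21] J. F. C. Kingman, Q. J. Math. **12**, 283 (1961).

[22] S. Friedland and S. Karlin, Duke Math. J. **42**, 459 (1975).

[23] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[24] L. Erdős, T. Krüger and D. Schröder, Forum Math. Sigma **7**, e8 (2019).

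[25] C. Bordenave and D. Chafaï, Probab. Surv. **9**, 1 (2012).
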